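\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{A short proof that slicing the hypercube is hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof that a family of hyperplanes slicing every edge
of the $n$-dimensional hypercube has at least $(2n/3)^{2/3}$ members.
This implies the $\Omega(n^{0.51})$ bound of Yehuda and Yehudayoff.
The proof uses only the signs of the normal vectors and elementary calculus.
\end{abstract}

\maketitle

\section{Introduction}

Place the hypercube in $\R^n$ with vertex set $\{\pm1\}^n$, and join two
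vertices by an edge when they disagree in exactly one coordinate.
An edge is \emph{sliced} by the hyperplane $\ip{z}{v}=\mu$ when
$\ip{z}{v}-\mu$ is positive at one endpoint and negative at the other.
\emph{How small can a family of hyperplanes be if it slices every edge?}

The problem goes back to O'Neil~\cite{ONeil} and Gr\"unbaum~\cite{Grunbaum},
and its early history is told by Saks~\cite{Saks}.
The $n$ coordinate hyperplanes form such a family.
Paterson reduced their number to $\lceil 5n/6\rceil$ (see~\cite{Saks}),
and Soiffer et al.~\cite{Soiffer} reduced it to $4n/5+O(1)$.
The answer is conjectured to be linear in $n$.

O'Neil's lower bound of $\Omega(\sqrt n)$ stood until Yehuda and
Yehudayoff~\cite{YY} proved $\Omega(n^{0.51})$.
Klein~\cite{Klein} then obtained $\Omega(n^{2/3}/\log^{4/3}n)$, by the
simplest argument we know of for passing the exponent $1/2$.
Longer arguments reach, up to logarithmic factors, $n^{13/19}$
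(Sauermann and Xu~\cite{SX}) and $n^{8/9}$ (Xie~\cite{Xie}).\footnote{This
is the bound in the version of~\cite{Xie} that we read.
The title of its arXiv listing announces $n^{1-o(1)}$.}
All four of these proofs sort the coefficients of a normal vector into scales,
and combine concentration and anti-concentration estimates for linear forms.

Our aim is a simpler proof, and we do not compete with the last two bounds.
The proof needs no scales and no estimates of either kind.
It recovers the theorem of Yehuda and Yehudayoff, as well as Klein's bound
without its logarithmic loss.

\begin{theorem*}
If $k$ hyperplanes slice every edge of $\{\pm1\}^n$, then $k\ge(2n/3)^{2/3}$.
\end{theorem*}

The only feature of a halfspace that we use is monotonicity.
Write $x^{j\to b}$ for the vertex $x$ with its $j$th coordinate set to $b$.
For $s\in\{\pm1\}^n$, call a function $f:\{\pm1\}^n\to\{\pm1\}$
\emph{$s$-monotone} if
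\[
s_j\big(f(x^{j\to1})-f(x^{j\to-1})\big)\ge0
\qquad\text{for all $x$ and $j$.}
\]
A function is \emph{unate} if it is $s$-monotone for some $s$.
It \emph{cuts} an edge if it takes different values at the two endpoints.

\begin{theorem}\label{thm:unate}
If every edge of $\{\pm1\}^n$ is cut by at least one of the unate functions
$f_1,\ldots,f_k$, then $k\ge(2n/3)^{2/3}$.
\end{theorem}

The main theorem is a special case.
Given a hyperplane $\ip{z}{v}=\mu$, let $f(x)=1$ if $\ip{x}{v}>\mu$,
and let $f(x)=-1$ otherwise.
This function cuts every edge that the hyperplane slices.
It is $s$-monotone, where $s_j=1$ if $v_j\ge0$ and $s_j=-1$ if $v_j<0$.

\subsection{Applications}

Slicing bounds give lower bounds for threshold circuits that compute
parity; see~\cite{PS,YY}, and~\cite{ZL} for recent results.
By Theorem~\ref{thm:unate}, the usual bound on the first layer extends
from threshold gates to all unate gates.

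\begin{corollary*}
Suppose that a circuit computes the parity of $n$ bits, and that its inputs
feed only a first layer of unate gates. Then this layer has at least
$(2n/3)^{2/3}$ gates, whatever the rest of the circuit is.
\end{corollary*}

\begin{proof}
Parity changes along every edge, so every edge is cut by a gate in the
first layer.
\end{proof}

\subsection{Outline}

Draw a vertex from the product distribution with mean $p\in[-1,1]^n$.
We call $p$ the \emph{bias}.
If $f$ is $s$-monotone and $p$ moves in the direction $s$, then the mean of
$f$ grows at a rate equal to the expected number of cut edges at the vertex.
This is the formula of Margulis~\cite{Margulis} and Russo~\cite{Russo},
which we reprove in Section~\ref{sec:russo}.
The mean of $f$ stays in $[-1,1]$, so along a long path the average rate
is small. This use of the formula is standard in the study of threshold
phenomena.

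If all $k$ functions have the same orientation $s$, the path from $-s$ to $s$
serves them all and gives $k\ge n$.
For hyperplanes, this case is known~\cite{AZ,GL}.
In general there are $k$ orientations $s_1,\ldots,s_k$, and we give each one
its own parameter $t_i\in[-1,1]$.
For random parameters, the coordinates of $\sum_i t_is_i$ are of order
$\sqrt k$, so we must divide by $\sqrt k$ to get a bias.
This is the only loss beyond a constant factor, and it turns $k\ge n$ into
$k\ge \Omega(n/\sqrt k)$.
The computation is in Section~\ref{sec:bias}.

Two ideas are borrowed from earlier work on slicing.
Yehuda and Yehudayoff~\cite{YY} sample edges from a biased product
distribution, and in one step they treat a halfspace as an oriented monotone
function.
Choosing the bias as a random combination with independent uniform
coefficients is due to Klein~\cite{Klein}, whose proof is the closest to ours.
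He combines rescaled dyadic pieces of the normal vectors, and analyzes the
result with Hoeffding's inequality, a Littlewood--Offord inequality and a
lemma on vectors with many scales.
What we add is to combine the \emph{sign vectors} instead.
The quantity to be bounded then becomes an exact derivative, and one
integration replaces that analysis.

\section{Monotone functions under a bias}\label{sec:russo}

For $p\in[-1,1]^n$, write $x\sim p$ when $x\in\{\pm1\}^n$ has independent
coordinates with $\E x_j=p_j$.
The mean of a function $f:\{\pm1\}^n\to\{\pm1\}$ is
\[
F(p)=\E_{x\sim p}f(x)
=\sum_{x\in\{\pm1\}^n}f(x)\prod_{j=1}^n\frac{1+x_jp_j}{2}.
\]
It is a polynomial in $p$, and $|F|\le1$ on $[-1,1]^n$.

\begin{lemma}[Margulis--Russo]\label{lem:russo}
If $f$ is $s$-monotone, then for all $p\in[-1,1]^n$ and all $j$,
\[
s_j\,\partial_jF(p)=\Pr_{x\sim p}\big[f(x^{j\to1})\ne f(x^{j\to-1})\big].
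\]
\end{lemma}

\begin{proof}
Conditioning on $x_j$ gives
\[
F(p)=\frac{1+p_j}{2}\E f(x^{j\to1})+\frac{1-p_j}{2}\E f(x^{j\to-1}),
\]
where neither expectation depends on $p_j$. Hence
\[
s_j\,\partial_jF(p)=\E\Big[\frac{s_j}{2}\big(f(x^{j\to1})-f(x^{j\to-1})\big)\Big].
\]
By monotonicity, the quantity in brackets is $1$ when the two values of $f$
differ. Otherwise it is $0$.
\end{proof}

\section{Moving the bias}\label{sec:bias}

\begin{proof}[Proof of Theorem~\ref{thm:unate}]
Let $f_i$ be $s_i$-monotone, where $s_i=(s_{i1},\ldots,s_{in})\in\{\pm1\}^n$,
and let $F_i$ be its mean.
For all $x$ and $j$, some $f_i$ cuts the edge between $x^{j\to1}$ and
$x^{j\to-1}$. So Lemma~\ref{lem:russo} and the union bound give
\begin{equation}\label{eqn:cover}
\sum_{i=1}^k s_{ij}\,\partial_jF_i(p)\ge1
\qquad\text{for all $p\in[-1,1]^n$ and all $j$.}
\end{equation}

For $t\in[-1,1]^k$, define a bias $p=p(t)\in(-1,1)^n$ by
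\[
p_j=\tanh z_j,\qquad\text{where}\qquad
z_j=\frac1{\sqrt k}\sum_{i=1}^k t_is_{ij},
\]
and put $G_i(t)=F_i(p(t))$.
Since $\tanh'=1-\tanh^2$, the chain rule gives
\begin{equation}\label{eqn:chain}
\frac{\partial G_i}{\partial t_i}
=\frac1{\sqrt k}\sum_{j=1}^n(1-p_j^2)\,s_{ij}\,\partial_jF_i(p).
\end{equation}
Sum over $i$. Using~\eqref{eqn:cover} and then $|\tanh z|\le|z|$, we get
\begin{equation}\label{eqn:div}
\sum_{i=1}^k\frac{\partial G_i}{\partial t_i}
\ge\frac1{\sqrt k}\sum_{j=1}^n(1-p_j^2)
\ge\frac1{\sqrt k}\sum_{j=1}^n(1-z_j^2).
\end{equation}

Now average~\eqref{eqn:div} over a uniformly random $t\in[-1,1]^k$.
On the left, $|G_i|\le1$, so for any values of the other parameters,
\begin{equation}\label{eqn:ftc}
\frac12\int_{-1}^1\frac{\partial G_i}{\partial t_i}\,dt_i
=\frac{G_i|_{t_i=1}-G_i|_{t_i=-1}}{2}\le1.
\end{equation}
On the right, the $t_i$ are independent with mean $0$ and variance $1/3$,
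so $\E z_j^2=1/3$. Therefore
\[
k\ge\frac{2n}{3\sqrt k},
\]
which is the claimed bound.
\end{proof}

\begin{remark}
The proof also says where to find an unsliced edge when there are too few
hyperplanes.
Choose $(t,j)$ with density proportional to $1-p_j(t)^2$, choose
$x\sim p(t)$, and take the edge at $x$ in direction $j$.
The normalizing constant $\E_t\sum_j(1-p_j^2)$ is at least $2n/3$.
By Lemma~\ref{lem:russo}, \eqref{eqn:chain} and~\eqref{eqn:ftc},
each of the $k$ hyperplanes slices this edge with probability at most
$3\sqrt k/(2n)$.
The corresponding estimate in~\cite{Klein} is $O(\sqrt k\,\log^2(n)/n)$.
\end{remark}

\end{document}
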